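# Least Favorable Correlations for Chi-Bar-Square Tests of Multivariate One-Sided Hypotheses

Claude

*Autonomous unpublished manuscript*

## Abstract

The null distribution of the likelihood ratio statistic for a multivariate one-sided hypothesis is a chi-bar-square mixture whose weights depend on the correlation matrix. When that matrix is only partly known, the test must be calibrated at a least favorable matrix. We consider entrywise lower bounds on the correlations. If the lower-bound matrix has nonnegative partial correlations, we show that it is least favorable in every dimension and at every level. In particular, independence is least favorable among nonnegative correlations, and equicorrelation is least favorable under any common nonnegative lower bound. We also prove monotonicity among nonpositive correlations, and we show that unrestricted monotonicity already fails for three outcomes, at every level below one half. These results yield exact critical values when the covariance is estimated and an explicit calibration for multivariate sensitivity analysis. They also imply that the regular simplex maximizes every intrinsic volume among simplices of a given diameter.

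## 1 Introduction

Many studies ask whether a treatment improves at least one of several outcomes, or whether any of several moment inequalities is violated. Under normality, the likelihood ratio test searches for the most significant nonnegative combination of the outcomes. Its null distribution is a mixture of chi-square distributions, called a chi-bar-square distribution (Kudô, 1963; Perlman, 1969; Silvapulle and Sen, 2005). The mixing weights depend on the correlation matrix of the outcomes.

This dependence is an obstacle when the matrix is unavailable. In small samples it is poorly estimated. In sensitivity analyses of observational studies it depends on unknown treatment assignment probabilities. One remedy is to maximize the critical value over all correlation matrices (Perlman, 1969; Kodde and Palm, 1986), but the maximum is approached only as the outcomes become negatively dependent and singular. A second remedy, due to Cohen, Olson and Fogarty (2020), is to bound each correlation and maximize the critical value numerically over the resulting set.

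For two outcomes the critical value decreases with the correlation, so the lower bound is the worst case. For the largest coordinate of a normal vector, Slepian's (1962) inequality gives the same conclusion in every dimension. It does not apply to the likelihood ratio statistic, because increasing the correlations of the outcomes need not increase the correlations of their standardized combinations. This leaves a basic question: *with three or more outcomes, when are the smallest admissible correlations least favorable?* Robertson and Wright (1982) bounded the mixtures that arise from order restrictions on independent means. To our knowledge, no general comparison was available, even between independence and nonnegative correlation. Our contributions are threefold.

First, we prove a Slepian-type inequality for chi-bar-square distributions. A lower-bound matrix with nonnegative partial correlations is least favorable among all correlation matrices above it. The larger matrix is otherwise unrestricted. The comparison holds for the mixing distributions themselves.

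Second, we examine how far this conclusion extends. Monotonicity also holds among matrices with nonpositive correlations, but it is false in general. Consequently, inserting arbitrary lower bounds into the chi-bar-square formula can produce an invalid test.

Third, we derive exact finite-sample critical values, a calibration for sensitivity analysis that needs no optimization, and isodiametric inequalities for spherical and Euclidean simplices.

Section 2 introduces notation and existing bounds. Section 3 states the comparison theorems, and Section 4 discusses validity and computation. Section 5 gives two applications, and Section 6 concludes. All proofs are in the supplementary materials.

## 2 Notation and Background

### 2.1 The Chi-Bar-Square Distribution

Let $K\ge2$, and let $X\sim N(0,R)$ for a $K\times K$ correlation matrix $R$. Unless stated otherwise, $R$ is positive definite. Inequalities between vectors or matrices are entrywise. Define

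$$
T_R=\max_{\kappa\ge0}\,\big(2\kappa^TX-\kappa^TR\kappa\big)=\sup_{\kappa\ge0,\ \kappa\ne0}\frac{(\kappa^TX)_+^2}{\kappa^TR\kappa}.
$$

For $J\subseteq\{1,\dots,K\}$, let $R_J$ be the corresponding principal submatrix, and let $R_{J^c\mid J}$ be the conditional covariance matrix of $X_{J^c}$ given $X_J$. Write $\Pi(A)=P\{N(0,A)>0\}$, with $\Pi=1$ for an empty matrix. Set

$$
\beta_J=\Pi(R_J^{-1}),\qquad \gamma_J=\Pi(R_{J^c\mid J}),\qquad w_j(R)=\sum_{|J|=j}\beta_J\gamma_J .
$$

The weights $w_0,\dots,w_K$ sum to one, and

$$
P(T_R>c)=\sum_{j=1}^K w_j(R)\,P(\chi^2_j>c),\qquad c>0. \tag{1}
$$

Lemma S1 recalls the proof of this classical formula. We work with the *half-tails*

$$
h_j(R)=w_j(R)+w_{j+2}(R)+w_{j+4}(R)+\cdots,
$$

where $w_j=0$ for $j>K$. The upper tail of the mixing distribution is $\sum_{i\ge j}w_i=h_j+h_{j+1}$. For $0<\alpha<1/2$, let $c_\alpha(R)$ be the smallest $c$ with $P(T_R>c)\le\alpha$.

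### 2.2 Existing Bounds

It is known that $h_0=h_1=1/2$. This gives the unrestricted bound of Perlman (1969):

$$
P(T_R>c)\le \tfrac12P(\chi^2_{K-1}>c)+\tfrac12P(\chi^2_K>c). \tag{2}
$$

Under independence, $w_j(I)=\binom Kj2^{-K}$. The mean number of degrees of freedom is therefore $K/2$ under independence and $K-1/2$ in (2).

### 2.3 Lower-Bound Matrices

A positive definite matrix $R_0$ is called MTP$_2$ if every off-diagonal entry of $R_0^{-1}$ is nonpositive. Equivalently, all its partial correlations are nonnegative (Karlin and Rinott, 1983). Examples include:

- the identity, and equicorrelation matrices with correlation $\ell\in[0,1)$;
- one-factor matrices with off-diagonal entries $\lambda_a\lambda_b$, where $0\le\lambda_a<1$;
- autoregressive matrices $(\rho^{|a-b|})$ with $0\le\rho<1$;
- block-diagonal matrices with MTP$_2$ blocks.

We use the standard fact that a positive definite matrix with nonpositive off-diagonal entries has an entrywise nonnegative inverse.

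## 3 Comparison of Chi-Bar-Square Distributions

Changing one correlation changes both factors of $\beta_J\gamma_J$ for many sets $J$, and individual weights can move in either direction. In a half-tail, most of these changes cancel.

**Theorem 1 (Variation of the Half-Tails).** *Along any continuously differentiable path $R_t$ of positive definite correlation matrices,*

$$
\frac{d}{dt}h_j(R_t)=\sum_{|J|=j}\gamma_J\,\frac{d\beta_J}{dt},\qquad j=0,\dots,K.
$$

Theorem 1 is a formula of Schläfli type; related identities for polyhedra in spaces of constant curvature appear in Schlenker and Souam (2003). We derive it from Plackett's (1954) formula. Because each $\gamma_J$ is positive, it suffices to find one path along which all the $\beta_J$ decrease.

**Theorem 2 (Least Favorable Correlation).** *Let $R_0$ be an MTP$_2$ correlation matrix, and let $R\ge R_0$ be a positive definite correlation matrix. Then*

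$$
h_j(R)\le h_j(R_0)\quad\text{for every } j,\qquad P(T_R>c)\le P(T_{R_0}>c)\quad\text{for every } c>0. \tag{3}
$$

*If $R\ne R_0$, the inequalities are strict for $2\le j\le K$ and for every $c>0$. The weak inequality between tail probabilities also holds when $R$ is singular.*

Only the lower bound must be MTP$_2$; the true matrix may have partial correlations of either sign. Taking $R_0=I$ shows that, whenever all correlations are nonnegative,

$$
P(T_R>c)\le 2^{-K}\sum_{j=1}^K\binom Kj P(\chi^2_j>c). \tag{4}
$$

Slepian's inequality compares the single weight $w_0=P(X\le0)$. Theorem 2 compares every upper tail of the mixing distribution.

The proof interpolates linearly between the two matrices and controls all principal minors along the way, as in Royen's (2014) proof of the Gaussian correlation inequality. The interaction between MTP$_2$ matrices and entrywise constraints on the log-determinant is familiar from maximum likelihood estimation (Lauritzen, Uhler and Zwiernik, 2019). A different argument covers nonpositive correlations.

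**Theorem 3 (Nonpositive Correlations).** *Let $R\ge R_0$ be positive definite correlation matrices, both with nonpositive off-diagonal entries. Then (3) holds.*

Some restriction is necessary, even when all correlations are positive.

**Theorem 4 (Failure of Unrestricted Monotonicity).** *Let $K=3$, and let $R(t)$ have correlations $\rho_{12}=\rho_{23}=4/5$ and $\rho_{13}=t\in(7/25,1)$. For every $\alpha\in(0,1/2)$, there is $t_\alpha>7/25$ such that $c_\alpha\{R(t)\}$ is strictly increasing on $(7/25,t_\alpha)$.*

## 4 Exact Critical Values and Their Computation

### 4.1 Finite-Sample Validity

Suppose $X\sim N(\mu,\Sigma)$ and we test $H_0:\mu\le0$ against all alternatives. Let $S$ be an independent Wishart matrix with scale $\Sigma$ and $\nu\ge K$ degrees of freedom. The likelihood ratio tests for known and unknown covariance reject for large values of

$$
T=\max_{\kappa\ge0}\big(2\kappa^TX-\kappa^T\Sigma\kappa\big)
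\qquad\text{and}\qquad
U=\max_{\kappa\ge0}\big(2\kappa^TX-\kappa^TS\kappa\big),
$$

respectively. Let $Q_j=\chi^2_j/\chi^2_{\nu-j+1}$, with independent numerator and denominator.

**Corollary 1 (Exact Size).** *Let $R_0$ be an MTP$_2$ correlation matrix. Take suprema over all $\mu\le0$ and all positive definite $\Sigma$ whose correlation matrix is at least $R_0$. For every $c>0$,*

$$
\sup P(T>c)=\sum_{j=1}^Kw_j(R_0)P(\chi^2_j>c),\qquad
\sup P(U>c)=\sum_{j=1}^Kw_j(R_0)P(Q_j>c).
$$

*Both suprema are attained at $\mu=0$ and $\Sigma=R_0$.*

The resulting critical values cannot be lowered without further information on $\Sigma$. Table 1 shows the gain from knowing only that the correlations are nonnegative.

| Information on the correlations | $K=2$ | $K=3$ | $K=5$ | $K=10$ |
|---|---|---|---|---|
| None, bound (2) | 5.14 | 7.05 | 10.37 | 17.67 |
| All nonnegative, bound (4) | 4.23 | 5.43 | 7.48 | 11.80 |

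*Table 1: Worst-case critical values of $T$ at level $0.05$.*

### 4.2 Computation

Suppose every correlation is at least $\ell\in[0,1)$, and let $R_0$ be equicorrelated at $\ell$. Given $i$ coordinates, the remaining ones are equicorrelated at $\ell_i=\ell/(1+i\ell)$. Define

$$
q_m(\rho)=\int_{-\infty}^{\infty}\Phi\Big(z\sqrt{\rho/(1-\rho)}\Big)^m\phi(z)\,dz,
$$

where $\Phi$ and $\phi$ are the standard normal distribution function and density. Let $b_j$ be the common value of $\beta_J$ for $|J|=j$. Since the weights sum to one in every dimension,

$$
b_0=1,\qquad b_j=1-\sum_{i<j}\binom ji b_i\,q_{j-i}(\ell_i),\qquad w_j(R_0)=\binom Kj b_j\,q_{K-j}(\ell_j).
$$

The exact worst-case distribution thus requires only $O(K^2)$ one-dimensional integrals.

## 5 Applications

### 5.1 Multivariate Sensitivity Analysis

Consider matched pairs $i=1,\dots,n$ and outcomes $a=1,\dots,K$. Under the sharp null hypothesis, the statistic for outcome $a$ has the form $\sum_i s_{ia}V_i$. The scores $s_{ia}$ are fixed, and the signs $V_i\in\{-1,1\}$ are independent. Rosenbaum's (2002) model with parameter $\Gamma\ge1$ allows

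$$
\pi_i=P(V_i=1)\in\Big[\frac1{1+\Gamma},\frac{\Gamma}{1+\Gamma}\Big].
$$

Let $R(\pi)$ be the correlation matrix of the $K$ statistics. The large-sample test of Cohen, Olson and Fogarty (2020) requires an upper bound on $\sup_\pi c_\alpha\{R(\pi)\}$. Assume that no outcome has all scores zero, and define

$$
\eta=\frac{4\Gamma}{(1+\Gamma)^2},\qquad
L_{ab}=\frac{\eta\sum_i(s_{ia}s_{ib})_+-\sum_i(s_{ia}s_{ib})_-}{\big(\sum_is_{ia}^2\big)^{1/2}\big(\sum_is_{ib}^2\big)^{1/2}},
$$

where $x_+=\max(x,0)$ and $x_-=\max(-x,0)$.

**Corollary 2 (Calibration Without Optimization).** *If $R_0$ is an MTP$_2$ correlation matrix with $(R_0)_{ab}\le L_{ab}$ for all $a\ne b$, then $\sup_\pi c_\alpha\{R(\pi)\}\le c_\alpha(R_0)$.*

Whenever $\ell=\min_{a\ne b}L_{ab}$ lies in $[0,1)$, one may use the equicorrelation matrix of Section 4.2. Any sharper entrywise lower bounds can replace $L$.

### 5.2 Isodiametric Inequalities for Simplices

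Let $R$ be the Gram matrix of linearly independent unit vectors $v_1,\dots,v_K\in\mathbb R^K$. Then $w_j(R)$ is the $j$th conic intrinsic volume of the cone that they generate. For $1\le j\le K$, the Grassmann angle $2h_j(R)$ is the probability that a uniformly random subspace of codimension $j-1$ meets this cone outside the origin (Amelunxen et al., 2014).

Theorem 2 therefore shows that, among spherical simplices with all edges at most $\theta\le\pi/2$, the regular simplex of edge $\theta$ maximizes every Grassmann angle. Letting the simplices shrink gives a Euclidean statement about the intrinsic volumes $V_j$.

**Corollary 3 (Contractions of Acute Simplices).** *Let $x_1,\dots,x_K$, with $K\ge3$, be the vertices of a Euclidean simplex whose dihedral angles are all acute. If $|y_a-y_b|\le|x_a-x_b|$ for all $a,b$, then*

$$
V_j\big(\operatorname{conv}\{y_1,\dots,y_K\}\big)\le V_j\big(\operatorname{conv}\{x_1,\dots,x_K\}\big),\qquad j=1,\dots,K-1.
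$$

*In particular, the regular simplex maximizes every intrinsic volume among convex hulls of $K$ points with a given diameter.*

The case $j=1$ follows from the Sudakov–Fernique inequality and needs no condition on the angles. The case $j=K-1$ is a classical determinant inequality; see Fiedler (2011) for the geometry of acute simplices.

## 6 Conclusion and Discussion

We have determined the exact worst-case chi-bar-square distribution under any MTP$_2$ lower bound on the correlations. This includes nonnegative correlations and every common nonnegative lower bound. The same matrix is least favorable at all levels, and it remains so when the covariance is estimated.

Two cases are not resolved here. For a nonnegative lower-bound matrix that is not MTP$_2$, Theorem 2 gives a valid critical value through any MTP$_2$ matrix below it, but that value need not be sharp. For negative lower bounds, Theorem 3 requires the true correlations to be nonpositive. We do not know whether a negative equicorrelation matrix remains least favorable when the true correlations may have both signs.

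---

# Supplementary Materials

## A Supplementary Lemmas

The first lemma is classical (Kudô, 1963; Perlman, 1969). We include the argument to fix the form of the weights.

**Lemma S1 (Mixture Representations).** *Formula (1) holds, and the weights sum to one. If $\mu=0$ and $\Sigma$ has correlation matrix $R$, then $P(U>c)=\sum_{j\ge1}w_j(R)P(Q_j>c)$ for $c>0$.*

*Proof.* Both statistics are invariant under positive rescaling of the coordinates, so take $\Sigma=R$. By the Karush–Kuhn–Tucker conditions, up to a null event, the maximizer defining $T_R$ has support $J$ exactly when

$$
R_J^{-1}X_J>0\qquad\text{and}\qquad X_{J^c}-R_{J^cJ}R_J^{-1}X_J<0 .
$$

In that case $T_R=X_J^TR_J^{-1}X_J$. The second event is independent of $X_J$ and has probability $\gamma_J$. The first has probability $\beta_J$. It depends only on the direction of $R_J^{-1/2}X_J$, so it is independent of $X_J^TR_J^{-1}X_J\sim\chi^2_{|J|}$. Summing over $J$ proves the first two claims.

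For $U$, replace $R$ by $S$ in the two conditions, and put $U_J=X_J^TS_J^{-1}X_J$. This is Hotelling's statistic, distributed as $Q_{|J|}$. Given $(X_J,S_J)$, normal regression theory shows that

$$
X_{J^c}-S_{J^cJ}S_J^{-1}X_J\sim N\big(0,(1+U_J)R_{J^c\mid J}\big).
$$

The second condition thus has conditional probability $\gamma_J$.

Now let $\tilde X=R_J^{-1/2}X_J$ and $\tilde S=R_J^{-1/2}S_JR_J^{-1/2}$. For orthogonal $O$, the map $(\tilde X,\tilde S)\mapsto(O\tilde X,O\tilde SO^T)$ preserves the joint law, fixes $U_J$, and rotates $\tilde S^{-1}\tilde X$. Hence the direction of $\tilde S^{-1}\tilde X$ is uniform and independent of $U_J$. Since $S_J^{-1}X_J=R_J^{-1/2}\tilde S^{-1}\tilde X$, the first condition has probability $\beta_J$ and is independent of $U_J$. ∎

**Lemma S2 (Plackett, 1954).** *Let $A_t$ be a continuously differentiable path of positive definite matrices with correlations $r_{ab}(t)$. Let $A_t^{ab}$ be the conditional covariance matrix of the remaining coordinates given coordinates $a$ and $b$. Then*

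$$
\frac{d}{dt}\Pi(A_t)=\frac1{2\pi}\sum_{a<b}\Big\{\frac{d}{dt}\arcsin r_{ab}(t)\Big\}\,\Pi(A_t^{ab}).
$$

**Lemma S3 (Derivative of $\beta_J$).** *Let $R_t=R_0+tE$ be positive definite, and let $J$ be nonempty. Let $Y$ have the law $N(0,R_{t,J}^{-1})$ conditioned on $Y>0$. Then*

$$
\frac{d}{dt}\log\beta_J=\frac12\operatorname{tr}\big(R_{t,J}^{-1}E_J\big)-\frac12\,\mathbb E\big(Y^TE_JY\big).
$$

*Proof.* Differentiate the identity

$$
\beta_J=(2\pi)^{-|J|/2}(\det R_{t,J})^{1/2}\int_{y>0}\exp\big(-y^TR_{t,J}\,y/2\big)\,dy. \tag{S1}
$$

Differentiation under the integral is justified because the smallest eigenvalue of $R_{t,J}$ is locally bounded away from zero. ∎

**Lemma S4 (Submatrices).** *Every principal submatrix of an MTP$_2$ matrix is MTP$_2$.*

*Proof.* Let $\Omega$ be the inverse of the matrix. After deleting index $e$, the inverse has entries $\Omega_{ab}-\Omega_{ae}\Omega_{eb}/\Omega_{ee}$. For $a\ne b$, we have $\Omega_{ab}\le0$ and $\Omega_{ae}\Omega_{eb}\ge0$, so these entries are nonpositive. Delete indices one at a time. ∎

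## B Proofs of Main Theoretical Results

### B.1 Theorem 1

A dot denotes differentiation in $t$. For distinct $a,b\notin J$, let $r_{ab\cdot J}$ be the conditional correlation of $X_a$ and $X_b$ given $X_J$, and put

$$
\theta_{ab\cdot J}=\frac1{2\pi}\arcsin r_{ab\cdot J}.
$$

Apply Lemma S2 to $R_{J^c\mid J}$. Conditioning further on coordinates $a$ and $b$ amounts to conditioning $X$ on $X_{J\cup\{a,b\}}$. Hence

$$
\dot\gamma_J=\sum_{\{a,b\}\subseteq J^c}\dot\theta_{ab\cdot J}\;\gamma_{J\cup\{a,b\}}. \tag{S2}
$$

Next apply Lemma S2 to $R_M^{-1}$ for an index set $M$. Fix $\{a,b\}\subseteq M$ and write $J=M\setminus\{a,b\}$. The $\{a,b\}$ block of $R_M^{-1}$ is the inverse of the conditional covariance matrix of $(X_a,X_b)$ given $X_J$. Its correlation is therefore $-r_{ab\cdot J}$. Moreover, $N(0,R_M^{-1})$ has precision matrix $R_M$, so the conditional covariance matrix of its $J$ coordinates given $a$ and $b$ is $R_J^{-1}$. Thus

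$$
\dot\beta_M=-\sum_{\{a,b\}\subseteq M}\dot\theta_{ab\cdot M\setminus\{a,b\}}\;\beta_{M\setminus\{a,b\}}. \tag{S3}
$$

Define $A_j=\sum_{|J|=j}\gamma_J\dot\beta_J$, with $A_j=0$ for $j>K$. Multiply (S2) by $\beta_J$ and sum over $|J|=j$. Multiply (S3) by $\gamma_M$ and sum over $|M|=j+2$. Both sums run over the same pairs $(J,\{a,b\})$, and their terms have opposite signs. Therefore

$$
\sum_{|J|=j}\beta_J\dot\gamma_J=-A_{j+2},\qquad\text{so that}\qquad \dot w_j=A_j-A_{j+2}.
$$

Summing over $j,j+2,j+4,\dots$ gives $\dot h_j=A_j$. ∎

### B.2 Theorem 2

Let $E=R-R_0$. This matrix is entrywise nonnegative and has zero diagonal. The matrices $R_t=R_0+tE$, $0\le t\le1$, are positive definite correlation matrices.

Fix a nonempty set $J$. By Lemma S4, the off-diagonal entries of $R_{0,J}^{-1}$ are nonpositive. Hence

$$
\operatorname{tr}\big(R_{0,J}^{-1}E_J\big)\le0 .
$$

Furthermore,

$$
\frac{d}{dt}\operatorname{tr}\big(R_{t,J}^{-1}E_J\big)=-\operatorname{tr}\Big\{\big(R_{t,J}^{-1/2}E_JR_{t,J}^{-1/2}\big)^2\Big\}\le0 .
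$$

The first term in Lemma S3 is therefore nonpositive along the whole segment. Since $Y>0$ and $E_J\ge0$, we also have $Y^TE_JY\ge0$, with strict inequality if $E_J\ne0$. Thus $\dot\beta_J\le0$, strictly if $E_J\ne0$.

Theorem 1 now gives $h_j(R)\le h_j(R_0)$ for every $j$. If $E\ne0$ and $2\le j\le K$, some set of size $j$ has $E_J\ne0$. Because $\gamma_J>0$, the inequality is then strict.

With $\chi^2_0=0$, summation by parts in (1) gives

$$
P(T_R>c)=\sum_{j=1}^K\{h_j(R)+h_{j+1}(R)\}\big\{P(\chi^2_j>c)-P(\chi^2_{j-1}>c)\big\}. \tag{S4}
$$

Each difference of chi-square probabilities is positive. This proves the comparison of tail probabilities and its strictness.

Finally, suppose $R$ is singular. The matrix $R_t$ is positive definite for $t<1$, so the result applies to it. Since $R_0\ge0$, we have $\kappa^TR_t\kappa\ge|\kappa|^2$ for all $\kappa\ge0$ and $t\in[0,1]$. Realize the normal vectors as $R_t^{1/2}Z$ for one standard normal vector $Z$. The maximizations defining $T_{R_t}$ may then be restricted to a common bounded set of vectors $\kappa$. It follows that $T_{R_t}\to T_R$ almost surely as $t\uparrow1$. By Fatou's lemma,

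$$
P(T_R>c)\le\liminf_{t\uparrow1}P(T_{R_t}>c)\le P(T_{R_0}>c).\qquad ∎
$$

### B.3 Theorem 3

Use the same segment $R_t=R_0+tE$. Fix $t$ and a nonempty set $J$, and write $A=R_{t,J}$. The off-diagonal entries of $A$ are nonpositive, so $A^{-1}\ge0$.

Let $f$ be the density of the vector $Y$ in Lemma S3, and let $C=\mathbb E(YY^T)$. On the positive orthant, $\partial_af(y)=-(Ay)_af(y)$. Integration by parts in $y_a$ gives

$$
(AC)_{ab}=\mathbb E\{(AY)_aY_b\}=\delta_{ab}+B_{ab},\qquad
B_{ab}=\int_{\{y\ge0,\;y_a=0\}}y_bf(y)\,dy_{-a}\ge0 .
$$

Therefore $C-A^{-1}=A^{-1}B\ge0$. By Lemma S3,

$$
\frac{d}{dt}\log\beta_J=-\frac12\sum_{a,b\in J}E_{ab}\,(C-A^{-1})_{ab}\le0 .
$$

Theorem 1 and (S4) complete the proof. ∎

### B.4 Theorem 4

Here $\det R(t)=(1-t)(t-7/25)$, so $R(t)$ is positive definite on the stated interval. For $J=\{a,b\}$, we have $\beta_J=\arccos(\rho_{ab})/(2\pi)$ and $\gamma_J=1/2$. Hence

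$$
w_2=\frac{2\arccos(4/5)+\arccos t}{4\pi},
$$

whose derivative is bounded near $t=7/25$.

By (S1), $w_3=\{\det R(t)\}^{1/2}g(t)$, where

$$
g(t)=(2\pi)^{-3/2}\int_{y>0}e^{-y^TR(t)y/2}\,dy .
$$

For $t\ge0$, we have $y^TR(t)y\ge|y|^2$ on the orthant. Thus $g$ is smooth and positive in a neighborhood of $7/25$, and $dw_3/dt\to+\infty$ as $t\downarrow7/25$.

Since $w_1=1/2-w_3$,

$$
P(T_{R(t)}>c)=\tfrac12P(\chi^2_1>c)+w_2P(\chi^2_2>c)+w_3\big\{P(\chi^2_3>c)-P(\chi^2_1>c)\big\}.
$$

This probability lies between $\tfrac12P(\chi^2_1>c)$ and $P(\chi^2_3>c)$. For fixed $\alpha<1/2$, the critical values therefore remain in a compact subset of $(0,\infty)$. On that set, the coefficient of $w_3$ is bounded away from zero. For $t$ sufficiently close to $7/25$, the tail probability is consequently strictly increasing in $t$, simultaneously for all $c$ in the set. It is also continuous and strictly decreasing in $c$, so the critical value is strictly increasing in $t$. ∎

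### B.5 Corollaries 1 and 2

Both $T$ and $U$ are nondecreasing in each coordinate of $X$, so the supremum over $\mu\le0$ is attained at $\mu=0$. The claim for $T$ follows from Theorem 2. The variables $Q_j$, with $Q_0=0$, are stochastically increasing in $j$. By Lemma S1, formula (S4) holds for $U$ with $Q_j$ in place of $\chi^2_j$. Theorem 2 then proves the claim for $U$, which completes the proof of Corollary 1.

For Corollary 2, the covariance of statistics $a$ and $b$ is $\sum_i4\pi_i(1-\pi_i)s_{ia}s_{ib}$, where $\eta\le4\pi_i(1-\pi_i)\le1$. It is at least the numerator of $L_{ab}$. That numerator is nonnegative because $L_{ab}\ge(R_0)_{ab}\ge0$. The variance of statistic $a$ is at most $\sum_is_{ia}^2$. Hence $R(\pi)_{ab}\ge L_{ab}\ge(R_0)_{ab}$, and Theorem 2 applies. ∎

### B.6 Corollary 3

Intrinsic volumes are continuous and do not depend on the ambient dimension. We may therefore assume that both configurations lie in $\mathbb R^{K-1}$, that the $y_a$ are affinely independent, and that all the distance inequalities are strict.

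Let $R_x(\varepsilon)$ be the Gram matrix of the vectors $(1,\varepsilon x_a)$ after normalization to unit length. Define $R_y(\varepsilon)$ in the same way. Since

$$
R_x(\varepsilon)_{ab}=1-\tfrac12\varepsilon^2|x_a-x_b|^2+O(\varepsilon^4),
$$

we have $R_y(\varepsilon)\ge R_x(\varepsilon)$ for small $\varepsilon$.

Let $\lambda_a$ be the barycentric coordinate functions of the simplex with vertices $x_a$. The basis dual to $\{(1,\varepsilon x_a)\}$ is $\{(\lambda_a(0),\varepsilon^{-1}\nabla\lambda_a)\}$. Thus the $(a,b)$ entry of $R_x(\varepsilon)^{-1}$ has the sign of

$$
\lambda_a(0)\lambda_b(0)+\varepsilon^{-2}\langle\nabla\lambda_a,\nabla\lambda_b\rangle .
$$

Acute dihedral angles mean that $\langle\nabla\lambda_a,\nabla\lambda_b\rangle<0$ for $a\ne b$. Hence $R_x(\varepsilon)$ is MTP$_2$ for small $\varepsilon$, and Theorem 2 gives

$$
h_{j+1}\{R_y(\varepsilon)\}\le h_{j+1}\{R_x(\varepsilon)\}. \tag{S5}
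$$

It remains to identify the limits. For $|J|=j+1$, let $F_J=\operatorname{conv}\{x_a:a\in J\}$. The number $\beta_J$ is the normalized solid angle of the cone over $\{1\}\times\varepsilon F_J$ within its linear span. Writing $\sigma_j$ for the surface area of the unit $j$-sphere, we obtain

$$
\beta_J=\varepsilon^j\,\frac{\operatorname{vol}_j(F_J)}{\sigma_j}\{1+o(1)\}.
$$

Fix $b\in J$. For $a\notin J$, take the component of $(1,\varepsilon x_a)$ orthogonal to that span and divide it by $\varepsilon$. The result converges to the component of $(0,x_a-x_b)$ orthogonal to $F_J$. Therefore $\gamma_J$ converges to the external angle of the simplex at $F_J$.

For a polytope, $V_j$ is the sum over its $j$-faces of volume times external angle. Also $w_{j+3}+w_{j+5}+\cdots=O(\varepsilon^{j+2})$. Consequently,

$$
\varepsilon^{-j}h_{j+1}\{R_x(\varepsilon)\}\longrightarrow \frac{V_j(\operatorname{conv}\{x_1,\dots,x_K\})}{\sigma_j}.
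$$

The same limit formula holds for the $y_a$, so (S5) proves the inequality. The regular simplex has dihedral angles $\arccos\{1/(K-1)\}<\pi/2$, which gives the final assertion. ∎
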